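\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ca}{\mathrm{Cap}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}{\overline{\Lambda}}

\begin{document}
\title{Widom's condition on the Cantor ternary set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_0$ be the Cantor ternary set and $\nu_{K_0}$ the Cantor measure. We prove that the monic orthogonal polynomials satisfy
$$\frac{\|P_n(\cdot;\nu_{K_0})\|_{L^2(\nu_{K_0})}}{\ca(K_0)^n}\ge n^{1/200}$$
for all large $n$. Hence the positive lower bound conjectured by Kr\"uger and Simon holds, although Szeg\H{o}'s condition fails.

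For every quasi-Bernoulli measure on $K_0$, we also show that the corresponding ratio follows a power law outside a sparse set of degrees, and we identify the exponent.
\end{abstract}
\maketitle

\section{Introduction}
Let $\sigma$ be a unit Borel measure whose support $K\subset\mathbb C$ is compact and non-polar. We write $P_n(\cdot;\sigma)$ for its monic orthogonal polynomial of degree $n$, $\ca(K)$ for the logarithmic capacity and $\mu_K$ for the equilibrium measure. Background in potential theory can be found in \cite{Ransford,ST}. The Widom factors of $\sigma$ are
$$W_n(\sigma):=\frac{\|P_n(\cdot;\sigma)\|_{L^2(\sigma)}}{\ca(K)^n}.$$
The property $\liminf_n W_n(\sigma)>0$ will be called the Widom condition.

On a circle or an interval, Szeg\H{o}'s theorem describes the Widom condition by a logarithmic integral. Christiansen extended this to regular Parreau--Widom sets, for which the critical values of the Green function have a finite sum.

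\begin{theorem}[\cite{Chr}]\label{chr}
Let $K\subset\mathbb R$ be a regular Parreau--Widom set and let $d\sigma=f\,dx+d\sigma_s$ have support $K$. If $\int\log f\,d\mu_K>-\infty$, then $W_n(\sigma)$ is bounded above and away from zero. Otherwise $W_n(\sigma)\to0$.
\end{theorem}

Alpan showed that a lower bound holds on every set once the density is taken with respect to $\mu_K$.

\begin{theorem}[\cite{Alp}]\label{alp}
If $d\sigma=f\,d\mu_K+d\sigma_s$ has support $K$, then $W_n(\sigma)^2\ge\exp\int\log f\,d\mu_K$ for all $n$.
\end{theorem}

The basic example that neither theorem reaches is the Cantor measure $\nu_{K_0}$ on the Cantor ternary set $K_0$. The set has zero length, and $\nu_{K_0}$ is singular with respect to $\mu_{K_0}$ by \cite{MV}. On numerical evidence, Kr\"uger and Simon \cite[Conjecture 3.2]{KS} conjectured that nevertheless
\begin{equation}\label{ks}
\liminf_{n\to\infty}W_n(\nu_{K_0})>0.
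\end{equation}
This problem is discussed in \cite{Alp,AlpS}. It asks whether $\nu_{K_0}$ lies in the Szeg\H{o} class of $K_0$, when that class is defined by the Widom condition. Our main result gives an affirmative answer.

\begin{theorem}\label{main}
For all sufficiently large $n$ we have $W_n(\nu_{K_0})\ge n^{1/200}$. In particular, \eqref{ks} holds.
\end{theorem}

Conjecture 3.2 of \cite{KS} also predicts an upper bound for $W_n(\nu_{K_0})$, and that part is therefore false.

Theorem \ref{main} comes from a Szeg\H{o} theorem for singular measures on $K_0$. Let $\phi_0(z)=z/3$ and $\phi_1(z)=(z+2)/3$. For a binary word $w=w_1\dots w_k$ put $\phi_w=\phi_{w_1}\circ\dots\circ\phi_{w_k}$, $I_w=\phi_w([0,1])$ and $\sigma(w)=\sigma(I_w)$. A unit measure $\sigma$ with support $K_0$ is \emph{quasi-Bernoulli} if
$$C^{-1}\sigma(u)\sigma(v)\le\sigma(uv)\le C\sigma(u)\sigma(v)$$
for all words $u,v$. Both $\nu_{K_0}$ and $\mu_{K_0}$ have this property. Let
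$$h(\sigma):=-\lim_{k\to\infty}\frac1k\sum_{|w|=k}\mu_{K_0}(w)\log\sigma(w),\qquad h:=h(\mu_{K_0}),\qquad \gamma(\sigma):=\frac{\log3-h(\sigma)}{h}.$$
The number $h/\log 3$ is the dimension of $\mu_{K_0}$, and $\gamma(\nu_{K_0})=h^{-1}\log(3/2)$.

\begin{theorem}\label{szego}
Let $\sigma$ be a quasi-Bernoulli measure on $K_0$ and $\gamma=\gamma(\sigma)$.
\begin{enumerate}[(a)]
\item For every $\varepsilon>0$ there is $c>0$ such that, for large $N$,
$$n^{\gamma-\varepsilon}\le W_n(\sigma)^2\le n^{\gamma+\varepsilon}$$
holds for all but at most $N^{1-c}$ integers $n\le N$.
\item Along the full sequence of degrees,
$$\liminf_{n\to\infty}\frac{\log W_n(\sigma)^2}{\log n}\ge\frac{2h+\log3-3h(\sigma)}{3h}.$$
\end{enumerate}
\end{theorem}

To leading order, $\gamma\log n$ is the integral in Theorem \ref{chr}, with $f$ replaced by $\sigma(I_w)/|I_w|$ on the intervals of equilibrium measure about $1/n$. We do not know whether the exceptional set in (a) is finite for the Cantor measure.

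\emph{Remark.} Self-similarity alone does not give \eqref{ks}. For the self-similar measure with weights $p$ and $1-p$, the symmetry of $\mu_{K_0}$ gives $h(\sigma)=-\frac12\log(p(1-p))$. By (a), the Widom condition fails when $p(1-p)<1/9$.

Let $M_{n,K}$ be the sup norm of the $n$-th monic Chebyshev polynomial of $K$, divided by $\ca(K)^n$. Andrievskii \cite{And} proved that $M_{n,K_0}=O(n^C)$. Alpan and Zinchenko \cite{AZ} recently showed that $M_{n,K}$ and $W_n(\mu_K)$ are unbounded for every regular compact $K\subset\mathbb R$ that is not Parreau--Widom. For $K_0$ we obtain divergence of the full sequences at a polynomial rate.

\begin{corollary}\label{cheb}
$M_{n,K_0}\ge W_n(\mu_{K_0})\ge n^{0.09}$ for all sufficiently large $n$.
\end{corollary}

The difficulty in \eqref{ks} is that no degree may be excluded. We split the problem of degree $n$ into local problems on intervals $I_w$, with local degrees close to $n\mu_{K_0}(w)\approx n^{1/3}$. A weighted form of Theorem \ref{szego}(a) shows that few local degrees are bad. We then prove that the numbers $\mu_{K_0}(w)$ cannot concentrate on any sparse set (Theorem \ref{spread}). So, whatever $n$ is, most local degrees are good.

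Section 2 collects estimates for the Green function of $K_0$. Section 3 contains the proofs of the results above. The only numerical input, the inequality $h>1/2$, is proved in the Appendix.

\section{Preliminaries}
From now on $K=K_0$ and $\mu=\mu_{K_0}$, and $\sigma$ is a fixed quasi-Bernoulli measure. Positive constants $C,c$ may depend on $\sigma$, but never on words or degrees. We write $a\asymp b$ if $cb\le a\le Cb$. The first $m$ letters of a word $w$ are denoted by $w|m$, and points of $K$ are identified with infinite words.

Put $U^\alpha(z)=\int\log|z-t|\,d\alpha(t)$. The Green function $g=U^\mu-\log\ca(K)$ is continuous and vanishes on $K$, see \cite{BV}. Let $D_r=\{|z-1/2|<r\}$, $D=D_1$ and $\|G\|=\max_{\overline D}|G|$. The discs $\phi_0(D)$ and $\phi_1(D)$ are disjoint and lie in $D_{2/3}$, and $\phi_i(D_2)\subset D$.

Let $z_\emptyset=(1+\ii)/2$ and $z_w=\phi_w(z_\emptyset)$. If $f$ maps the upper half-plane analytically into the lower one, the Schwarz--Pick lemma shows that $\log|f|$ is $1$-Lipschitz in the hyperbolic metric. In particular,
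\begin{equation}\label{pick}
|f(z_{wi})|\asymp|f(z_w)|,\qquad |f(\phi_w(z))|\le\frac{C|f(z_w)|}{\im z}\quad(z\in D_{3/2},\ \im z>0).
\end{equation}

\subsection*{Rescaled Green functions}
The facts up to \eqref{contr} are standard and go back to \cite{Car,MV}. Put
$$g_w=\frac{g\circ\phi_w}{\mu(w)},\qquad \mu_w(E)=\frac{\mu(\phi_w(E\cap K))}{\mu(w)}.$$
Since $\phi_w^{-1}(K)\cap(-1,2)=K$, we have $g_w=U^{\mu_w}+Q_w$ with $Q_w$ harmonic in $D_{3/2}$.

Let $\mathcal V$ be the space of real continuous functions on $D_{3/2}$ that are harmonic off $K$, vanish on $K$ and satisfy $G(\bar z)=G(z)$. It carries the topology of locally uniform convergence. If $G\in\mathcal V$ is non-negative on $\partial D$, then it is non-negative and subharmonic in $D$. So inequalities on $\partial D$ pass to $D$ and to the Riesz measures. Harnack's inequality gives $g_w\asymp c_wg$ on $\partial D$ for some $c_w>0$, and a comparison of masses gives $c_w\asymp1$. Thus
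\begin{equation}\label{comp}
\mu_w\asymp\mu,\qquad g_w\asymp g\ \text{ on compact subsets of }D_{3/2}.
\end{equation}
Hence $\mu$ is quasi-Bernoulli, and the $Q_w$ are uniformly bounded on compact subsets of $D_{3/2}$. Note also that $c\le\sigma(wi)/\sigma(w)\le1-c$, and likewise for $\mu$.

A weak limit of the Ces\`aro averages of the shifts of $\mu$ is shift invariant and comparable to $\mu$. Being quasi-Bernoulli, it is ergodic. By Kingman's theorem, for $\mu$-almost every $x$,
\begin{equation}\label{smb}
-\tfrac1k\log\sigma(x|k)\to h(\sigma),\qquad -\tfrac1k\log\mu(x|k)\to h .
\end{equation}

Let $d(u,u')$ be the oscillation of $\log(g_u/g_{u'})$ on $\overline D\setminus K$, or equivalently on $\partial D$. Since $\mu_u$ and $\mu_{u'}$ are unit measures, $g_u/g_{u'}$ takes the value $1$. Therefore, for all real $t$,
\begin{equation}\label{dist}
\begin{gathered}
\Big|\log\frac{d\mu_u}{d\mu_{u'}}\Big|\le d(u,u')\le C\|g_u-tg_{u'}\|,\\
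\|g_u-g_{u'}\|+\|Q_u-Q_{u'}\|\le C\,d(u,u').
\end{gathered}
\end{equation}
The quantity $d$ is Hilbert's projective distance in the cone of non-negative continuous functions on $\overline D$ that are harmonic in $D\setminus K$ and vanish on $K$. By Harnack's inequality, the image of this cone under $G\mapsto G\circ\phi_i$ has finite diameter. Birkhoff's theorem \cite{Bir} gives $\theta<1$ with
\begin{equation}\label{contr}
d(ui,u'i)\le\theta\,d(u,u').
\end{equation}

Fix $s_0>0$ with $g_w>2s_0$ on $\partial D$ for all $w$. For $0<s\le s_0$ let $\beta_{w,s}$ be the Riesz measure of $\max(g_w,s)$ in $D$. The function $(s-g_w)_+1_D$ has compact support in $D$ and is the potential of $\beta_{w,s}-\mu_w$. So $\beta_{w,s}$ is a unit measure on $\{g_w=s\}$ and
\begin{equation}\label{level}
U^{\beta_{w,s}}+Q_w=s+(g_w-s)_+\quad\text{on }\overline D.
\end{equation}
Since $g_w\circ\phi_v=\mu_w(v)g_{wv}$, we also have
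\begin{equation}\label{restr}
\beta_{w,s}|_{\phi_v(D)}=\mu_w(v)\,(\phi_v)_*\beta_{wv,\,s/\mu_w(v)}\quad\text{if }s\le s_0\mu_w(v).
\end{equation}

\begin{lemma}\label{nik}
If $\deg P\le n$ and $n\ge2$, then $\|P\|_K:=\max_K|P|\le n^C\|P\|_{L^2(\sigma)}$.
\end{lemma}

\begin{proof}
Let the maximum be attained at $x$, and let $v$ be the shortest prefix of $x$ with $\mu(v)\le1/n$. Then $g\le C/n$ on $\phi_v(D)$, so $|P|\le C\|P\|_K$ there by the Bernstein--Walsh inequality. By Cauchy's estimate, $|P|\ge\|P\|_K/2$ on an interval $I_{v'}$ with $|v'|\le|v|+C\le C\log n$. This interval has $\sigma(v')\ge n^{-C}$.
\end{proof}

The next lemma shows that $g_u$ depends on every letter of $u$ in a uniformly non-degenerate way.

\begin{lemma}\label{memory}
There is an integer $b$ such that the following hold for all words $u,u'$ of equal length.
\begin{enumerate}[(a)]
\item $d(u,u')\ge c$ if the last letters of $u$ and $u'$ differ.
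\item $d(u,u')\le C_0\,d(ui,u'i)$ for $i=0,1$, with an absolute constant $C_0$.
\item $c\,d(u,u')\le|\Phi(u)-\Phi(u')|_\infty\le d(u,u')$, where $\Phi(u)=(\log\mu_u(v))_{|v|=b}$.
\item $\sum_{|y|=k}d(uy,u'y)\le C$ for every $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal C$ consist of the functions $G=\alpha g_u+\alpha'g_{u'}$, where $u$ ends in $0$, $u'$ ends in $1$, and $\alpha,\alpha'$ are real with $\max(|\alpha|,|\alpha'|)=1$.

\emph{Step 1: compactness.} On compact subsets of $D_{7/2}$ we have $g_u\asymp g\circ\phi_0$ and $g_{u'}\asymp g\circ\phi_1$ by \eqref{comp}. There these functions are harmonic off $K\cup(K+2)$ and $K\cup(K-2)$ respectively. So they form relatively compact families. If a limit of elements of $\mathcal C$ vanished on $D$, it would vanish on $D_{7/2}$. Evaluation at $2$ would give $\alpha'=0$ in the limit, and evaluation at $-1$ would give $\alpha=0$. Thus the closure of $\mathcal C$ in $\mathcal V$ is compact and omits $0$. With \eqref{dist} this proves (a).

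\emph{Step 2: factorization.} We claim that each $G\in\mathcal C$ satisfies
\begin{equation}\label{fact}
G_x-\ii G_y=\Xi\,\Pi\ \text{ in }D\setminus K,\qquad \Pi(z)=\int\frac{d\pi(t)}{z-t},
\end{equation}
where $\pi$ is a unit measure on $K$, and $\Xi$ is analytic in $D$ and real on the real axis.

Let $K^m=\bigcup_{|w|=m}I_w$. Let $G^m$ solve the Dirichlet problem in $D\setminus K^m$ with data $G$ on $\partial D$ and $0$ on $K^m$. Then $G^m\to G$ uniformly. By Rolle's theorem and symmetry, $G^m_x-\ii G^m_y$ has a zero $c_l$ in each gap of $K^m$. Put
$$\Pi_m(z)=\prod_l(z-c_l)\prod_e(z-e)^{-1/2},$$
where $e$ runs over the endpoints of $K^m$. This is the Cauchy transform of a unit measure on $K^m$. The quotient $\Xi_m=(G^m_x-\ii G^m_y)/\Pi_m$ has equal real boundary values on the two sides of $K^m$ and is bounded near the endpoints. So it is analytic in $D$. Since $|\Pi_m|\asymp1$ on $D\setminus D_{0.6}$, the $\Xi_m$ are locally bounded, and a subsequence gives \eqref{fact}.

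By Step 1, $|\Xi|\le C$ on $D_{0.95}$ and $\sup_{D_{0.9}}|\Xi|\ge c$. By Jensen's formula and Harnack's inequality, $|\Xi|\asymp|p|$ on $D_{0.9}$ for a polynomial $p$ of bounded degree.

\emph{Step 3: doubling.} Put $\Theta_w=3^{-|w|}|\Pi(z_w)|\,\|p\circ\phi_w\|$. By \eqref{pick} and the equivalence of norms on polynomials of bounded degree, $\Theta_{wi}\asymp\Theta_w$. We show that $\widetilde G=G\circ\phi_w$ satisfies $\|\widetilde G\|\asymp\Theta_w$. For the empty word both sides are comparable to $1$. Otherwise $\phi_w(D_{3/2})\subset D_{0.9}$. With $B=\{|z-z_\emptyset|\le1/4\}$, formula \eqref{fact} gives
$$\max_B|\nabla\widetilde G|\asymp\Theta_w,\qquad|\nabla\widetilde G(z)|\le C\Theta_w/|\im z|\quad\text{in }D_{3/2}.$$
The first estimate gives $\Theta_w\le C\|\widetilde G\|$. The second gives $|\widetilde G-a|\le C\Theta_w\log(3/|\im z|)$, where $a=\widetilde G(z_\emptyset)$. Averaging over discs of radius $1/4$, we get $|\widetilde G-a|\le C\Theta_w$ on $\partial D$. Hence $\|\widetilde G-a\omega\|\le C\Theta_w$, where $\omega$ is the harmonic measure of $\partial D$ in $D\setminus K$. Taking gradients on $B$ yields $|a|\le C\Theta_w$, and so $\|\widetilde G\|\le C\Theta_w$. We have proved that
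\begin{equation}\label{doub}
\|G\circ\phi_{wi}\|\ge c\|G\circ\phi_w\|\qquad(G\in\mathcal C).
\end{equation}
As $\phi_i(D_2)\subset D$, the functions $G\circ\phi_w/\|G\circ\phi_w\|$ therefore lie in a compact set $\mathcal C'\subset\mathcal V\setminus\{0\}$.

\emph{Step 4: conclusion.} Let $u\ne u'$ have equal length. For real $t$, the function $g_u-tg_{u'}$ is a multiple of some $G\circ\phi_w$, where $G\in\mathcal C$ and $w$ is the longest common suffix. For $t=\mu_u(i)/\mu_{u'}(i)$ we have
$$(g_u-tg_{u'})\circ\phi_i=\mu_u(i)(g_{ui}-g_{u'i}).$$
So (b) follows from \eqref{dist} and \eqref{doub}.

Every $G\in\mathcal V$ becomes subharmonic in $D$ after adding a multiple of $g$. Thus it has a signed Riesz measure on $K$. The mass $\ell_v(G)$ of $I_v$ is a flux through $\phi_v(\partial D)$, so it is continuous on $\mathcal V$. If all $\ell_v(G)$ vanish, then $G$ is harmonic, symmetric and zero on $K$, whence $G=0$. By compactness there is $b$ with $\max_{|v|=b}|\ell_v|\ge c$ on $\mathcal C'$. Applying this to $g_u-g_{u'}$ and using \eqref{dist} proves (c).

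Finally, $\ell_y(G\circ\phi_w)=\int_{I_{wy}}\Xi\,d\pi$, and $\Xi$ has a bounded number of zeros on $[0,1]$. List the numbers $r_y=\mu_u(y)/\mu_{u'}(y)$, $|y|=k+b$, from left to right. For every $t$, the sequence $r_y-t$ then has a bounded number of sign changes. Since $r_y\asymp1$, integration in $t$ shows that the sequence has bounded total variation. For $|y|=k$, the ratio $\mu_u(y)/\mu_{u'}(y)$ is an average of the $r_{yv}$, $|v|=b$. So (c) gives $d(uy,u'y)\le C\osc_vr_{yv}$, and (d) follows by summation.
\end{proof}

\section{Proofs}
\subsection*{Widom factors with an external field}
Fix a word $y$ and write $Q=Q_y$, $\beta_s=\beta_{y,s}$ and $q=\int Q\,d\mu_y$. For a finite positive measure $\rho$ on $K$ put $\rho_j=e^{2jQ}\rho$. We write $\sum_Pf$ for the sum of $f$ over the zeros of $P$. For a monic $P$ of degree $j$ with zeros in $\overline D$, define
$$\Lambda(P;\rho)=\log\int|P|^2d\rho_j+2\sum\nolimits_P(Q-q),\qquad\Lambda_j(\rho)=\Lambda\big(P_j(\cdot;\rho_j);\rho\big).$$
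For the empty word $Q=-\log\ca(K)$, and then $\Lambda_j(\sigma)=\log W_j(\sigma)^2$. Let
$$\Delta_M(\rho)=\frac1{M!}\int\prod_{i<l}|x_i-x_l|^2d\rho^{\otimes M},\qquad F_M(\rho)=\log\Delta_M(\rho_M)-M^2q.$$
Thus $\Delta_M$ is the Hankel determinant of order $M$. We always assume that $\rho$ has enough points in its support for these quantities to be finite. The constants below do not depend on $y$ or $\rho$.

We use the duality of discrete orthogonal polynomials \cite{BS}. Suppose that $\rho$ consists of atoms $x_0<\dots<x_N$. Let $\Omega=\prod(z-x_i)$, $A=P_j(\cdot;\rho_j)$ and $\kappa_j=\int A^2d\rho_j$. By orthogonality,
$$\int\frac{A(x)\,d\rho_j(x)}{z-x}=\kappa_j\frac{B(z)}{\Omega(z)},\qquad\Gamma(z):=\int\frac{d\tau(x)}{z-x}=\frac{A(z)B(z)}{\Omega(z)},$$
where $B$ is monic of degree $N-j$ and $\tau=A^2\rho_j/\kappa_j$. So the zeros of $AB$ weakly interlace those of $\Omega$. In particular, each gap of $K$ contains at most one of them, and $\sum_{AB}Q=\sum_\Omega Q+O(1)$. With $S_P(s)=\sum_P(g_y-s)_+$, formula \eqref{level} gives
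\begin{equation}\label{gam}
\int\log|\Gamma|\,d\beta_s=S_A(s)+S_B(s)+O(1).
\end{equation}

Define $\rho^*$ by $\rho^*(\{x_i\})=e^{-2NQ(x_i)}/(\rho(\{x_i\})\Omega'(x_i)^2)$. Taking residues gives $\kappa_jB(x_i)=A(x_i)\rho_j(\{x_i\})\Omega'(x_i)$. Also $\sum_iP(x_i)/\Omega'(x_i)=0$ whenever $\deg P<N$. It follows that $B=P_{N-j}(\cdot;\rho^*_{N-j})$ and $B^2\rho^*_{N-j}=\tau/\kappa_j$. So passing from $(\rho,j)$ to $(\rho^*,N-j)$ exchanges $A$ and $B$, and
\begin{equation}\label{dual}
\Lambda_j(\rho)+\Lambda_{N-j}(\rho^*)=2\sum\nolimits_\Omega(Q-q)+O(1).
\end{equation}
The main term on the right does not depend on $j$.

\begin{lemma}\label{basic}
\begin{enumerate}[(a)]
\item $F_M(\rho)=\sum_{j<M}\Lambda_j(\rho)+O(M)$.
\item $\Lambda_j(\rho)\le\Lambda(P;\rho)+C$ for every monic $P$ of degree $j$ with zeros in $\overline D$. In particular, $\Lambda_{j+1}(\rho)\le\Lambda_j(\rho)+C$.
\end{enumerate}
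\end{lemma}

\begin{proof}
(a) Let $E$ be the projection of $L^2(\rho_j)$ onto the polynomials of degree at most $j$. With determinants and traces taken on the range of $E$,
$$F_{j+1}-F_j=\log\kappa_j+\log\det(Ee^{2Q}E)-(2j+1)q.$$
Let $X$ be multiplication by $x-1/2$. The operator $EX^mE-(EXE)^m$ has rank at most $m$ and norm at most $2^{1-m}$. The Taylor coefficients of $e^{2Q(x)}$ at $1/2$ are bounded. So $Ee^{2Q}E$ and $e^{2Q(ExE)}$ differ by $O(1)$ in trace norm. Both are at least $c$, whence $\log\det(Ee^{2Q}E)=2\operatorname{tr}Q(ExE)+O(1)$. The eigenvalues of $ExE$ interlace the zeros of $A$, so this equals $2\sum_AQ+O(1)$. Thus $F_{j+1}-F_j=\Lambda_j+O(1)$.

(b) By weak approximation we may assume that $\rho$ has finite support. Orthogonality gives $\int PA\,(z-x)^{-1}d\rho_j=\kappa_jP\Gamma/A$. Hence
$$\Big|\frac{P\Gamma}{A}(z)\Big|\le\frac{\|P\|_{L^2(\rho_j)}}{\sqrt{\kappa_j}\,\operatorname{dist}(z,K)}.$$
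Integrate the logarithm against $\beta_{s_0}$, whose support is at distance at least $c$ from $K$. By \eqref{level} and \eqref{gam}, the left side gives $\sum_AQ-\sum_PQ+S_P(s_0)+S_B(s_0)+O(1)$. This proves the first claim. The second follows by testing with $zA(z)$.
\end{proof}

Let $\mathcal S_M$ be the set of words $v$ with $\mu_y(v)\le1/M$ such that no proper prefix has this property. Let $\mathcal T_M$ consist of these words and their prefixes. Then $\mu_y(v)\asymp1/M$ on $\mathcal S_M$, and $\#\mathcal T_M\le CM$. The next proof uses the usual energy method for Coulomb gases.

\begin{lemma}\label{hankel}
\begin{enumerate}[(a)]
\item Let $\lambda_v$, $v\in\mathcal T_M$, be real numbers with $\rho(I_v)\le3^{-|v|}e^{\lambda_v}$ for $v\in\mathcal S_M$. Then
$$F_M(\rho)\le M\sum_{v\in\mathcal S_M}\mu_y(v)\lambda_v+CM+C\sum_{vi\in\mathcal T_M}(\lambda_{vi}-\lambda_v)^2.$$
\item Uniformly in $y$ and in real functions $H$ on $[0,1]$ with Lipschitz constant at most $(\log M)^5$,
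$$\frac1MF_M(e^{2H}\sigma)=(\gamma+o(1))\log M+2\int H\,d\mu_y.$$
\end{enumerate}
\end{lemma}

\begin{proof}
For a signed measure $\eta$ of mass zero, let $\mathcal E(\eta)=-\int U^\eta d\eta=\frac1{2\pi}\int|\nabla U^\eta|^2$. If $\alpha$ is a measure on $\overline D$ with mass $M$ and finite energy, then
\begin{equation}\label{energy}
\int U^\alpha d\alpha+2M\int Q\,d\alpha-M^2q=2M\int g_y\,d\alpha-\mathcal E(\alpha-M\mu_y).
\end{equation}

(a) Take $x_i\in I_{v_i}$ with $v_i\in\mathcal S_M$, $1\le i\le M$. Let $\alpha$ be the sum of the uniform unit measures on the circles $|z-x_i|=3^{-|v_i|}/6$. We have $g_y\le C/M$ on these circles. Subharmonicity of the logarithm and \eqref{energy} give
$$\log\prod_{i<l}|x_i-x_l|^2+2M\sum_iQ(x_i)-M^2q\le CM-\mathcal E(\alpha-M\mu_y)+\sum_i|v_i|\log3.$$
Fix $\psi\in C_c^\infty(D)$ with $\psi=1$ on $\overline{D_{2/3}}$, and put
$$\chi=\lambda_\emptyset+\sum_{vi\in\mathcal T_M}(\lambda_{vi}-\lambda_v)\,\psi\circ\phi_{vi}^{-1}.$$
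Then $\chi=\lambda_v$ on $\phi_v(\overline{D_{2/3}})$ for $v\in\mathcal S_M$, and the gradients of the terms have disjoint supports. By Cauchy--Schwarz,
$$\sum_i\lambda_{v_i}=\int\chi\,d\alpha\le M\int\chi\,d\mu_y+\mathcal E(\alpha-M\mu_y)+C\sum_{vi\in\mathcal T_M}(\lambda_{vi}-\lambda_v)^2.$$
Add the two inequalities, exponentiate and integrate. Part (a) follows, since
$$\frac1{M!}\int\prod_i3^{|v_i|}e^{-\lambda_{v_i}}\,d\rho^{\otimes M}\le\frac{(\#\mathcal S_M)^M}{M!}\le C^M.$$

(b) Put $\mathcal I=\sum_{v\in\mathcal S_M}\mu_y(v)\log(3^{|v|}\sigma(v))$. By \eqref{comp}, \eqref{smb} and bounded convergence, $\mathcal I=(\gamma+o(1))\log M$ uniformly in $y$. The oscillation of $H$ on $I_v$ is $o(1)$ for $v\in\mathcal S_M$. So (a), with $\lambda_v=\log(3^{|v|}\sigma(v))+2\max_{I_v}H$, gives $F_M/M\le\mathcal I+2\int H\,d\mu_y+C$.

For the lower bound let $\tilde\mu=\sum_{v\in\mathcal S_M}\mu_y(v)\,\sigma|_{I_v}/\sigma(v)$. The restriction of $\tilde\mu-\mu_y$ to each $I_v$ has mass zero. By scaling, its energy is at most $CM^{-2}$. Two distinct restrictions have mutual energy at most $CM^{-2}|I_v||I_{v'}|/\operatorname{dist}(I_v,I_{v'})^2$. These bounds sum to at most $CM^{-2}$ over the pairs with a given longest common prefix. Thus $\mathcal E(\tilde\mu-\mu_y)\le C/M$.

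Divide $[0,1]$ into intervals $E_1,\dots,E_M$ of $\tilde\mu$-measure $1/M$. The determinant is at least the integral over $E_1\times\dots\times E_M$, taken without the factor $1/M!$. Apply Jensen's inequality with respect to the product of the measures $\alpha_i=M\tilde\mu|_{E_i}$. By \eqref{energy},
$$F_M\ge-CM-\sum_i\int U^{\alpha_i}d\alpha_i+M\sum_{v\in\mathcal S_M}\mu_y(v)\log\sigma(v)+2M\int H\,d\tilde\mu.$$
Now $-\log|x-x'|\ge\log3\cdot\#\{v\ne\emptyset:x,x'\in I_v\}$. For $v\in\mathcal T_M$, the interval $I_v$ carries at least $M\mu_y(v)-2$ of the $\alpha_i$. Summing over $v$ gives
$$-\sum_i\int U^{\alpha_i}d\alpha_i\ge M\sum_{v\in\mathcal S_M}\mu_y(v)|v|\log3-CM.$$
Hence $F_M/M\ge\mathcal I+2\int H\,d\mu_y-C$.
\end{proof}

For an interval $J$ of non-negative integers, let $\av(J)$ be the mean of $\Lambda_j(\rho)$ over $j\in J$.

\begin{lemma}\label{concave}
If $J'$ immediately follows $J$, then
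$$\av(J')\le\av(J)+C\big(1+\big|\log(|J|/|J'|)\big|\big).$$
\end{lemma}

\begin{proof}
Let $J=[j-M',j)$ and $J'=[j,j+M)$. By weak approximation we may assume that $\rho$ has $N+1$ atoms, with $N>j+M$. Put $s=c_1/M$ and $s'=c_1/M'$, where the constant $c_1$ is so small that $s\le s_0\mu_y(v)$ on $\mathcal S_M$. We first prove that
\begin{equation}\label{forward}
\av([j,j+M))\le\Lambda_j+S_B(s)-S_A(s)+C.
\end{equation}

Move each zero of $A$ at which $g_y>s$ to the left endpoint of its gap. Call the new monic polynomial $\tilde A$. Then
$$\Psi:=\tilde A/A=1+\sum_l\frac{c_l}{z-t_l},\qquad c_l>0,$$
where the $t_l$ are the zeros that were moved. For monic $P$,
$$\Lambda(\tilde AP;\rho)=\Lambda_j+2\Big(\sum\nolimits_{\tilde A}Q-\sum\nolimits_AQ\Big)+\Lambda(P;\Psi^2\tau).$$
So Lemma \ref{basic} gives
\begin{equation}\label{first}
\av([j,j+M))\le\Lambda_j+2\Big(\sum\nolimits_{\tilde A}Q-\sum\nolimits_AQ\Big)+\frac1MF_M(\Psi^2\tau)+C.
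\end{equation}

Let $v\in\mathcal S_M$ and $x\in K\cap I_v$. By \eqref{comp} and the continuity of $g$, we have $|x-t_l|\ge c3^{-|v|}$. Hence $|\Psi(x)-\Psi(z_v)|\le C|\im\Psi(z_v)|$. Also $\tau(I_v)\le C3^{-|v|}|\im\Gamma(z_v)|$. So Lemma \ref{hankel}(a) applies to $\Psi^2\tau$ with $\lambda_v=\log|\Psi^2\Gamma(z_v)|+C$. These numbers have bounded increments by \eqref{pick}. Therefore
\begin{equation}\label{second}
\frac1MF_M(\Psi^2\tau)\le\sum_{v\in\mathcal S_M}\mu_y(v)\log|\Psi^2\Gamma(z_v)|+C.
\end{equation}

We next replace this sum by an integral. Let $\beta=\beta_{yv,s/\mu_y(v)}$, whose level lies in $[c,s_0]$. By \eqref{level}, $U^\beta$ is uniformly Lipschitz on $\overline D\cap\mathbb R$, and outside $D$ it equals $U^{\mu_{yv}}$. So $U^\beta(t)-\log|z_\emptyset-t|$ has uniformly bounded variation on $\mathbb R$ and vanishes at infinity. For $f=\Psi$ or $f=\Gamma$, the zeros and poles of $f\circ\phi_v$ are real and interlace. Hence $\int\log|f\circ\phi_v|\,d\beta=\log|f(z_v)|+O(1)$. By \eqref{restr}, the sum in \eqref{second} equals $\int\log|\Psi^2\Gamma|\,d\beta_s+O(1)$. Finally, \eqref{level} gives
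$$\int\log|\Psi|\,d\beta_s=-S_A(s)-\sum\nolimits_{\tilde A}Q+\sum\nolimits_AQ.$$
Together with \eqref{gam} and \eqref{first}, this proves \eqref{forward}.

Apply \eqref{forward} to $(\rho^*,N-j,M')$ and use \eqref{dual}. This gives
$$\av((j-M',j])\ge\Lambda_j+S_B(s')-S_A(s')-C.$$
By Lemma \ref{basic}(b), the left side is at most $\av(J)+C$. It remains to compare the levels $s$ and $s'$. On the middle gap of $I_v$ we have $g_y\le C\mu_y(v)$. So $g_y$ exceeds $t$ in at most $C/t$ gaps, and each contains at most one zero of $AB$. Integrating in $t$, we get
$$|S_A(s)-S_A(s')|+|S_B(s)-S_B(s')|\le C|\log(s/s')|.\qedhere$$
\end{proof}

\begin{lemma}\label{typical}
For every $\varepsilon>0$ there are $c>0$ and $N_0$ with the following property. If $N\ge N_0$, $y$ is any word, and $H$ has Lipschitz constant at most $(\log N)^4$ on $[0,1]$, then
$$\Big|\Lambda_j(e^{2H}\sigma)-2\int H\,d\mu_y-\gamma\log N\Big|\le\varepsilon\log N$$
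for all but at most $N^{1-c}$ integers $j\in[0,N]$.
\end{lemma}

\begin{proof}
We may assume that $\int H\,d\mu_y=0$. Fix a small $\varepsilon'>0$ and then a large integer $R$. Discard the integers below $N^{1-\varepsilon'}$. Cover the rest by $O(R\log N)$ intervals $J=[lR^T,(l+1)R^T)$ with $1\le l<R$ and $N^{1-\varepsilon'}/R\le R^T\le N$. For any interval $J$, let $J^+$ and $J^-$ be its right and left neighbors of the same length. By Lemmas \ref{basic}(a) and \ref{hankel}(b),
\begin{equation}\label{means}
\av(J^\pm)=(\gamma+o(1))\log R^T.
\end{equation}

Choose $j\in J$ uniformly at random. Let $J_t$ be the $R$-adic interval of length $R^{T-t}$ containing $j$, and put $X_t=\av(J_t^+)$. Then $X_0=\av(J^+)$ and $X_T=\Lambda_{j+1}\le\Lambda_j+C$. Let $E_1,\dots,E_R$ be the children of $J_t$ from left to right. Given $J_t$, the increment $X_{t+1}-X_t$ takes the values $e_i=\av(E_i^+)-\av(J_t^+)$ with equal probability. We claim that, for an absolute constant $C_1$ and $\ell=C_1\log R$,
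$$e_i\ge e_{i'}-\ell\quad(i<i'),\qquad e_i\ge-\ell,\qquad\sum_{i>i_0}e_i\ge-C_1R\quad(0\le i_0\le R).$$
The first two bounds follow from at most two applications of Lemma \ref{concave}, using the interval between the two that are compared. For $e_R$, compare $E_R^+$ with the rest of $J_t^+$. For the third bound, compare the union of the last $m$ children with $J_t^+$, and use $m(1+\log(R/m))\le R$ and $e_R\ge-\ell$.

Let $i_0$ be the last index with $e_{i_0}>\ell$, or $0$ if there is none. Then $e_i\ge0$ for $i\le i_0$. So the truncated increments $\min(e_i,\ell)$ lie in $[-\ell,\ell]$ and have conditional mean at least $-C_1$. By Azuma's inequality,
$$\mathbb P\big(X_T-X_0<-C_1T-\varepsilon'T\log R\big)\le\exp\big(-\varepsilon'^2T/(8C_1^2)\big).$$
If $\log R\ge C_1/\varepsilon'$, this and \eqref{means} give the lower estimate outside a set of size $N^{1-c}$. The inequality of Lemma \ref{concave} is unchanged if we reverse both the order of the indices and the sign of $\Lambda$. So the same argument with $J^-$ gives the upper estimate.
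\end{proof}

\begin{proof}[Proof of Theorem \ref{szego}(a)]
Apply Lemma \ref{typical} with the empty word and $H=0$. Discard the integers $n<N^{1-\varepsilon'}$, with $\varepsilon'$ small, to replace $\log N$ by $\log n$.
\end{proof}

\subsection*{The distribution of the numbers $\mu(w)$}
In the rest of this section, $w$ is a random word of length $2k$ chosen with probability $\mu(w)$, and $y$ consists of its last $k$ letters. Put $y^*=0^ky$, and $Z(u)=\log\mu(u)$ for any word $u$. ``With high probability'' means with probability tending to $1$ as $k\to\infty$.

By \eqref{comp} and Lemma \ref{memory}(d), $\E[d(w,y^*)/\mu(y)]\le C$. So by \eqref{smb}, with high probability,
\begin{equation}\label{typ}
\mu(w|k)\le e^{-(h-o(1))k},\qquad d(w,y^*)\le e^{-(h-o(1))k}.
\end{equation}

\begin{theorem}\label{spread}
Fix $\kappa,c>0$ and let $e^{\kappa k}\le N\le e^{(h-\kappa)k}$. For each $y$, let $B_y$ be a union of at most $N^{1-c}$ intervals of length $1/N$. Then $Z(w)\notin B_y$ with high probability.
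\end{theorem}

We deduce this from a smoothness statement at a single scale. Let $\xi$ be independent of $w$, with density $p(s)=1/(\pi\cosh s)$. Since $|p'|\le p$ and $|p''|\le p$, the logarithmic derivative of any mixture of translates of $p$ is bounded by $1$ and is $2$-Lipschitz.

\begin{lemma}\label{smooth}
Let $f_y$ be the conditional density of $Y=Z(w)/\delta+\xi$ given $y$. Then $\E\int|f_y'|\to0$ as $k\to\infty$, uniformly for $e^{-(h-\kappa)k}\le\delta\le1$.
\end{lemma}

The proof compares two pasts and two futures, as in Dolgopyat's non-integrability condition \cite{Dol}. Obtaining translation invariance from such a comparison and martingale convergence is in the spirit of \cite{EK,BQ}. The final count is of Erd\H{o}s--Kahane type, see \cite{PSS}.

\begin{proof}
Suppose that $\E\int|f_y'|\ge2\varepsilon>0$ for arbitrarily large $k$ and some admissible $\delta$. We choose $\zeta$ small, $R$ large, $r$ small, $\eta$ small and $L$ large, in this order and independently of $k$ and $\delta$. The constants $C,c$ do not depend on these parameters.

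\emph{Step 1: classes of words.} Consider the grid of cubes of side $\eta\delta$ in $\mathbb R^{2^b}$ and its $2^b+1$ equally spaced diagonal translates. Two points at sup distance less than $\eta\delta/(2^b+1)$ share a cube in one of these grids, since each coordinate separates them in at most one grid. Let $a_1,\dots,a_{2k}$ be independent of each other and of $w,\xi$. Each $a_m$ is chosen uniformly among these grids and one extra symbol $*$.

Define representatives $\hat u$ inductively, starting from the empty word. Let $|ui|=m$. If $a_m=*$, put $\widehat{ui}=\hat ui$. Otherwise let $\widehat{ui}$ be the lexicographically first word of length $m$ whose image under $\Phi$ lies in the same cube of $a_m$ as $\Phi(\hat ui)$. By \eqref{contr} and Lemma \ref{memory}(c),
\begin{equation}\label{rep}
d(u,\hat u)\le C\eta\delta.
\end{equation}
Write $u\sim u'$ if $\hat u=\hat u'$ and $u,u'$ agree in all positions beyond the $k$-th. Then $u\sim u'$ implies $ui\sim u'i$. For large $L$ we also have the following merging property.

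\smallskip
(M) \emph{Let $u,u'$ have length $m\le2k-L$, agree beyond position $k$, and satisfy $d(u,u')\le\delta$. For every $v$ of length $L$, some choice of $a_{m+1},\dots,a_{m+L}$ gives $uv\sim u'v$.}
\smallskip

Indeed, $d(\hat uv,\hat u'v)\le C\theta^L\delta$. So we may choose $*$ for $L-1$ steps and then a suitable grid.

Define
$$\Sigma_u(s)=\frac d{ds}\log\sum_{u'\sim u}\mu(u')\,p\Big(s+\frac{Z(u)-Z(u')}\delta\Big).$$
This function depends only on $u$ and $a_1,\dots,a_{|u|}$, and
\begin{equation}\label{shift}
\Sigma_{u'}(s)=\Sigma_u\big(s+(Z(u')-Z(u))/\delta\big)\quad\text{if }u\sim u'.
\end{equation}

\emph{Step 2: a martingale.} Let $\mathcal G_m$ be generated by $Y$, the sequence $a$, the class of $w|m$ and the letters $w_{m+1},\dots,w_{2k}$. These $\sigma$-algebras decrease in $m$, and $y$ is measurable for all of them. Put $X_m=\E[(p'/p)(\xi)\mid\mathcal G_m]$. If $w=uv$ with $|u|=m$, Bayes' formula gives
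$$X_m=\frac{\sum_{u'\sim u}\mu(u'v)\,p'(Y-Z(u'v)/\delta)}{\sum_{u'\sim u}\mu(u'v)\,p(Y-Z(u'v)/\delta)}.$$
By \eqref{dist} and \eqref{rep}, $\mu(u'v)=\mu(u')\mu_u(v)e^{O(\eta\delta)}$. Hence
\begin{equation}\label{score}
X_m=\Sigma_{w|m}(\xi)+O(\eta).
\end{equation}
Since $\E[X_{2k}\mid y,Y]=(f_y'/f_y)(Y)$, we have $\E|X_{2k}|\ge2\varepsilon$. Run the martingale from $m=2k$ down to $0$, and stop when $|X_m|<\varepsilon$. As $|X_m|\le1$, optional stopping shows that with probability at least $\varepsilon$ this never happens. On that event,
\begin{equation}\label{big}
|\Sigma_{w|m}(\xi)|\ge\varepsilon/2\quad\text{for all }m.
\end{equation}

Given $a_1,\dots,a_m$, call a word $u$ of length $m\le2k-L$ \emph{stable} if
$$|\Sigma_{uv}-\Sigma_u|\le\sqrt\eta\quad\text{on }[-R-5,R+5]$$
for every $v$ of length $L$ and every choice of $a_{m+1},\dots,a_{m+L}$. Each such continuation has conditional probability at least $c^L$. Suppose that $w|m$ is not stable. By \eqref{score} and the Lipschitz bound, the conditional expectation of $(X_m-X_{m+L})^2$ given $w|m,a_1,\dots,a_m$ is then at least a positive number depending only on $R,\eta,L$. But $\sum_m\E(X_m-X_{m+L})^2\le L$, by orthogonality of martingale increments. So the expected number of unstable prefixes of $w$ is bounded independently of $k$.

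Call $u$ \emph{flat} if $\osc_{[-R,R]}\Sigma_u\le\varepsilon/4$. Let $f$ be the conditional density of $Y_m=Z(w|m)/\delta+\xi$ given $a$ and the class of $w|m$. If $w|m$ is flat, $|\xi|\le R/2$ and \eqref{big} holds, then
$$f(Y_m\pm R/2)\ge e^{\varepsilon R/8}f(Y_m)$$
for one of the signs. Since $\E[f(Y_m\pm R/2)/f(Y_m)]=1$, this has probability at most $2e^{-\varepsilon R/8}$.

Call $m\in[0,2k)$ \emph{exceptional} for $w$ unless $w|m$ is stable and not flat. Choose $R$ so that $\mathbb P(|\xi|>R/2)\le\varepsilon/4$ and $4e^{-\varepsilon R/8}<\zeta\varepsilon/4$. By Markov's inequality, for large $k$, with probability at least $\varepsilon/2$ the word $w$ has at most $\zeta k$ exceptional indices. Fix a sequence $a$ for which the conditional probability of this event is at least $\varepsilon/2$.

\emph{Step 3: two pasts and two futures.} Let $u,u'$ be stable words of equal length that agree beyond position $k$. We claim that
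\begin{equation}\label{pair}
|Z(u)-Z(u')|\le\delta\ \text{ and }\ r\delta<d(u,u')\le C_0r\delta\quad\Longrightarrow\quad u\text{ is flat}.
\end{equation}
For $|v|=L$ put $t(v)=(Z(u'v)-Z(uv))/\delta$. Then $|t(v)|\le2$ by \eqref{dist}. By (M), \eqref{shift} and stability,
$$|\Sigma_{u'}(s)-\Sigma_u(s+t(v))|\le2\sqrt\eta\qquad(|s|\le R+3).$$
The ratios $\mu_{u'}(v)/\mu_u(v)$ lie on both sides of $1$, and the ratios for words of length $b\le L$ are averages of them. So Lemma \ref{memory}(c) gives $v,v'$ with $\lambda:=t(v)-t(v')\in[cr,2C_0r]$. Comparing the estimates for $v$ and $v'$, we find
$$|\Sigma_u(s+\lambda)-\Sigma_u(s)|\le4\sqrt\eta\qquad(|s|\le R).$$
Thus $\osc_{[-R,R]}\Sigma_u\le2\lambda+8R\sqrt\eta/\lambda$. This is at most $\varepsilon/4$ if first $r$ and then $\eta$ are small, which proves \eqref{pair}.

\emph{Step 4: counting.} By Step 2, \eqref{comp} and \eqref{typ}, for some $y$ there are at least $e^{(h-\kappa/2)k}$ words $w$ that end in $y$, satisfy \eqref{typ} and have at most $\zeta k$ exceptional indices. Any two of them satisfy $d(w,w')\le r\delta$. Since $|Z(w)|\le Ck$, at least $e^{\kappa k/3}$ of them have $Z(w)$ in a common interval of length $\delta/2$. If $\zeta$ is small, at least $e^{\kappa k/4}$ of those have the same set $E$ of exceptional indices. Call this family $\mathcal B_{2k}$.

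We construct $\mathcal B_{2k}\supset\dots\supset\mathcal B_0$ so that any $w,w'\in\mathcal B_m$ agree beyond position $m$ and satisfy $d(w|m,w'|m)\le r\delta$. Suppose that $\mathcal B_m$ is given. By Lemma \ref{memory}(a), its words also agree at position $m$. By Lemma \ref{memory}(b) and \eqref{dist}, their prefixes $u,u'$ of length $m-1$ satisfy
$$d(u,u')\le C_0r\delta,\qquad|Z(u)-Z(u')|\le\delta/2+C_0r\delta\le\delta.$$
If $m-1\notin E$, then \eqref{pair} forces $d(u,u')\le r\delta$, and we put $\mathcal B_{m-1}=\mathcal B_m$. If $m-1\in E$, Lemma \ref{memory}(c) lets us divide the prefixes into $C_2$ sets of diameter at most $r\delta$, with $C_2$ absolute. We keep the largest corresponding part of $\mathcal B_m$.

The family $\mathcal B_0$ has one element. Hence $e^{\kappa k/4}\le C_2^{\zeta k}$, which is false for small $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spread}]
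Let $\mathcal H(\delta)=\Ent(\lfloor Z(w)/\delta\rfloor\mid y)$, where $\Ent$ is Shannon entropy, and fix an integer $R\ge2$. By Lemma \ref{smooth}, given $y$ and $\lfloor Y/R\rfloor$, the variable $\lfloor Y\rfloor$ is asymptotically uniform on its $R$ possible values, in mean total variation. So
$$\Ent(\lfloor Y\rfloor\mid y)-\Ent(\lfloor Y/R\rfloor\mid y)=\log R-o(1).$$
The integers $\lfloor Y\rfloor-\lfloor Z/\delta\rfloor$ and $\lfloor Y/R\rfloor-\lfloor Z/(R\delta)\rfloor$ are bounded by $|\xi|+1$ in modulus, so they have bounded entropy. Thus $\mathcal H(\delta)-\mathcal H(R\delta)\ge\log R-C-o(1)$. Sum this over $\delta=R^i/N\le1$. As $R$ is arbitrary,
$$\mathcal H(1/N)\ge(1-o(1))\log N.$$
On the other hand, $|Z|\le Ck$. Conditioning on whether $Z\in B_y$ gives
$$\mathcal H(1/N)\le\big(1-c\,\mathbb P(Z\in B_y)\big)\log N+O(\log k).$$
Hence $\mathbb P(Z\in B_y)\to0$.
\end{proof}

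\subsection*{The lower bound for every degree}
\begin{proof}[Proof of Theorem \ref{szego}(b)]
Let $P=P_n(\cdot;\sigma)$. We need only consider degrees with $W_n(\sigma)\le n^{C}$, where $C$ exceeds the claimed exponent. Fix $0<\varepsilon<1/4$ and put
$$k=\Big\lfloor\frac{(1+\varepsilon)\log n}{3h}\Big\rfloor,\qquad t=n\mu(w).$$
By \eqref{smb} and \eqref{typ}, there are integers $N=n^{(1-2\varepsilon)/3+o(1)}$ such that, with high probability,
\begin{equation}\label{range}
N^{1-o(1)}\le t\le N/2,\qquad d(w,y^*)\le1/N.
\end{equation}
This $N$ satisfies the hypothesis of Theorem \ref{spread} for some $\kappa>0$.

\emph{Step 1: localization.} The zeros of $P$ lie in $[0,1]$, with at most one in each gap of $K$. So for each $w$ there is $r\in\{0.7,0.8,0.9\}$ such that $f=P\circ\phi_w$ has no zeros at distance less than $0.05$ from $\partial D_r$. Let $A_w$ be the monic polynomial formed by the zeros of $f$ in $D_r$, and let $j$ be its degree. Put
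$$\mathcal L_w=\log\int|f|^2d\sigma-2\int\log|f|\,d\mu_w+2\sum\nolimits_{A_w}g_w.$$
By Lemma \ref{nik}, $\mathcal L_w\ge-C\log n$ for every $w$.

We now use Jensen's inequality as in the proof of Theorem \ref{alp} in \cite{Alp}:
$$\log\int P^2d\sigma\ge\E\log\frac{\int_{I_w}P^2d\sigma}{\mu(w)}\ge\E\log\frac{\sigma(w)}{\mu(w)}+\E\log\int|f|^2d\sigma-C.$$
We have $\E\int\log|f|\,d\mu_w=n\log\ca(K)+\sum_Pg$. Since the discs $\phi_w(D)$ are disjoint, $\E\sum_{A_w}g_w\le\sum_Pg$. Therefore
\begin{equation}\label{local}
\log W_n(\sigma)^2\ge-2k\big(h(\sigma)-h+o(1)\big)+\E\mathcal L_w.
\end{equation}

\emph{Step 2: the local degree and the local weight.} The function $V=\log\|P\|_K+ng-\log|P|$ is non-negative by the Bernstein--Walsh inequality. It is harmonic off $K$ and the zeros of $P$. By \eqref{level} and Lemma \ref{nik}, for every $s\le s_0$,
$$\int V\,d\beta_{\emptyset,s}\le\log\|P\|_K-n\log\ca(K)\le C\log n.$$
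Harnack's inequality gives $V(\phi_w(z))\ge c|\im z|V(z_w)$ on $D$. For $s_0/2\le s'\le s_0$, Green's formula gives
$$\int|\im z|\,d\beta_{w,s'}=\frac1\pi\int_{D\cap\mathbb R}(s'-g_w)_+\,dx\ge c.$$
Apply \eqref{restr} with $s=2^{-i}s_0$ to the words with $2^{-i}\le\mu(w)<2^{1-i}$, and sum over the $O(\log n)$ values of $i$. This yields $\E V(z_w)\le C\log^2n$. So $V(z_w)\le\log^3n$ with high probability. Assume this and \eqref{range}.

Define a harmonic function $H$ on $D_{r+0.05}$ by $\log|f|=\log|A_w|+jQ_{y^*}+H$. Then
$$V\circ\phi_w=\log\|P\|_K+\big[tU^{\mu_w}-\log|A_w|\big]+\big[tQ_w-jQ_{y^*}-H\big].$$
By Harnack's inequality, the gradient of the left side is $O(\log^3n)$ on $\partial D_r$. Apply $\partial_x-\ii\partial_y$. The first bracket gives a function that is analytic outside $D_r$ and equals $(t-j)/z+O(z^{-2})$ at infinity. The second gives a function analytic in $D_r$. By Cauchy's formula,
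\begin{equation}\label{degree}
|t-j|\le C\log^3n,
\end{equation}
and the second bracket has gradient $O(\log^3n)$ in $D_{0.6}$. In particular $j\le N$. Using \eqref{dist} and \eqref{range}, we get $|\nabla H|\le(\log N)^4$ in $D_{0.6}$.

Among the harmonic functions with this gradient bound, choose a finite family $\mathcal N$ that approximates each of them on $[0,1]$ to within $1$, modulo constants. Only $O(\log\log N)$ Taylor coefficients matter, so we may take $\#\mathcal N\le\exp(C(\log\log N)^2)=N^{o(1)}$. Let $H'\in\mathcal N$ approximate $H$.

\emph{Step 3: most local degrees are good.} Since $\int\log|A_w|\,d\mu_w=\sum_{A_w}(g_w-Q_w)$,
$$\mathcal L_w=\log\int|A_w|^2e^{2jQ_{y^*}+2H}d\sigma+2\sum\nolimits_{A_w}Q_w-2\int(jQ_{y^*}+H)\,d\mu_w.$$
By \eqref{dist} and \eqref{range}, replacing $Q_w,\mu_w,H$ by $Q_{y^*},\mu_{y^*},H'$ changes this by $O(1)$. Lemma \ref{basic}(b), for the word $y^*$, now gives
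$$\mathcal L_w\ge\Lambda_j(e^{2H'}\sigma)-2\int H'd\mu_{y^*}-C.$$

Let $E_y$ be the union over $H'\in\mathcal N$ of the exceptional sets of Lemma \ref{typical} for the word $y^*$. Then $\#E_y\le N^{1-c}$ for some $c>0$. If $j\in E_y$, then \eqref{range} and \eqref{degree} place $Z(w)=\log(t/n)$ within $N^{-1+o(1)}$ of the set $\{\log(i/n):i\in E_y,\ i\ge1\}$. By Theorem \ref{spread}, this has probability $o(1)$.

Hence $\mathcal L_w\ge(\gamma-\varepsilon)\log N-C$ with high probability. Since always $\mathcal L_w\ge-C\log n$, we obtain $\E\mathcal L_w\ge(\gamma-\varepsilon)\log N-o(\log n)$. Insert this in \eqref{local}, and let $n\to\infty$ and then $\varepsilon\to0$:
$$\liminf_{n\to\infty}\frac{\log W_n(\sigma)^2}{\log n}\ge\frac\gamma3-\frac{2(h(\sigma)-h)}{3h}=\frac{2h+\log3-3h(\sigma)}{3h}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $h(\nu_{K_0})=\log2$, and $h>1/2$ by Lemma \ref{entropy} below. So the exponent in Theorem \ref{szego}(b) is
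$$\frac23-\frac{\log(8/3)}{3h}>\frac23\Big(1-\log\frac83\Big)>\frac1{100}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cheb}]
The first inequality follows from the extremal property of $P_n(\cdot;\mu)$. For $\sigma=\mu$, the exponent in Theorem \ref{szego}(b) is $\frac13(h^{-1}\log3-1)$. It exceeds $0.19$ because $h\le\log2$.
\end{proof}

\section*{Appendix}
\begin{lemma}\label{entropy}
For every word $w$ we have $1/5\le\mu_w(0)\le4/5$. Consequently $h\ge\log5-\frac85\log2>1/2$.
\end{lemma}

\begin{proof}
Put $p_i=\mu_w(i)$ and $G(x)=g_w(x/3)$. Then $G=U^\alpha+Q$, where $\alpha$ has mass $p_0$ on $K$ and mass $p_1$ on $K+2$. Up to a constant, $Q$ is the potential of a positive measure on $\mathbb R\setminus(-3,6)$. So $Q$ is concave on $[-3,6]$, and
$$5Q(x)\ge3Q(x+2)+2Q(x-3)\qquad(0\le x\le1).$$
For $x\in K$ we have $G(x)=G(x+2)=0$ and $G(x-3)\ge0$. Hence $5U^\alpha(x)-3U^\alpha(x+2)-2U^\alpha(x-3)\le0$ on $K$. Integration against $\mu$ gives
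\begin{equation}\label{test}
\int\big[5g(t)-3g(t-2)-2g(t+3)\big]\,d\alpha(t)\le0.
\end{equation}

The function $g$ is symmetric about $1/2$, and it is increasing and concave on $(1,\infty)$. So the integrand is at least $5g(2)-2g(5)$ on $K+2$. On $K$ it equals $-3g(3-t)-2g(3+t)$, which is at least $-5g(3)$.

For $a>2$, the function $\log\frac{a-t}{2-t}$ is convex on $[0,1]$, and $\mu$ has mean $1/2$. Thus
$$g(3)\le g(2)+\tfrac12\log3,\qquad g(5)\le g(2)+\tfrac12\log10.$$
Comparison with the Green function of $[0,1]$ gives $g(2)\ge\log(3+2\sqrt2)>1.76$. By \eqref{test},
$$\frac{p_1}{p_0}\le\frac{5g(2)+\frac52\log3}{3g(2)-\log10}<\frac{11.55}{2.97}<4.$$
By symmetry, $p_0/p_1<4$ as well. So each letter has conditional entropy at least that of $(1/5,4/5)$, which is $\log5-\frac85\log2=0.5004\ldots$
\end{proof}

\end{document}
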